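\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\gr}{\mathsf{gr}}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\DIM}[2]{[#1:#2]}
\newcommand{\Ftr}{F_{\mathrm{tr}}}
\renewcommand{\tilde}{\widetilde}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the existence and uniqueness of special gauges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

An involution $\sigma$ on a central simple algebra $A$ is
\emph{anisotropic} if $\sigma(x)x\neq0$ for all $x\neq0$. Among algebras
with involution, the anisotropic ones take the place of division
algebras. Tignol and Wadsworth \cite{TW2} found the corresponding
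substitute for a valuation: a gauge $\varphi$ that is
\emph{$\sigma$-special}, meaning that $\varphi(\sigma(x)x)=2\varphi(x)$
for all $x$. We give a short proof of their main theorem, valid for
valuations of any rank and any residue characteristic.

A valuation $v$ on a field $F$ extends to a central division
$F$-algebra $D$ when $v$ is Henselian, by a theorem of Schilling
\cite{Sch}. In general, Morandi \cite{M} showed that it extends exactly
when $D$ stays a division algebra over the Henselization $F_h$. The
counterpart for involutions is \cite[Th.~6.1]{TW2}. It assumes tame
ramification and leaves out orthogonal involutions in residue
characteristic~$2$, and it says that a $\sigma$-special gauge exists
exactly when $\sigma$ stays anisotropic over $F_h$. This gauge is then
tame, and no other gauge is invariant under $\sigma$. The full statement
is Th.~\ref{main.thm} below, and the Henselian case
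\cite[Th.~2.2]{TW2} is Th.~\ref{hensel.thm}.

The original proof is the only one we know in the literature. Its
Henselian part rests on a Springer theorem for hermitian forms
\cite[Th.~4.6]{RTW} and on the classification of gauges over Henselian
fields \cite[Th.~3.1]{TW1}. The passage from $F_h$ to $F$ takes three
further sections: it develops a theory of composite value functions,
treats rank one by density, argues by induction on the rank, and reduces
infinite rank to finite rank through finitely generated subfields. We use
none of this, nor the later existence theorem for gauges on defectless
algebras \cite{TW3}, \cite{FW}. Apart from commutative valuation theory
and elementary facts on norms and involutions, we quote only Schilling's
theorem and the description \eqref{tameD.eq} of tame division algebras,
both of which the original proof also uses.

In Section~\ref{special.sec} we show that a special value function is
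determined by the eigenvalues of the elements $\sigma(x)x$, as the norm of
a $C^*$-algebra is. This gives uniqueness. In Section~\ref{hensel.sec} we
write down an invariant gauge over a Henselian field, and prove it
special by looking at the minimal polynomial of one element $z$ with
$z+\sigma(z)=1$. Section~\ref{descent.sec} gives a criterion for a norm to
descend from $F_h$ to $F$, proved by taking a single trace, with no
induction. The theorem follows in Section~\ref{nonhensel.sec}.

Several ingredients are taken from \cite{TW2}: Lemma~\ref{basic.lem},
the gauge \eqref{gauge.eq} (here in matrix form), the dimension count in
Lemma~\ref{symd.lem}, and the idea of comparing a valuation with its
coarsenings by means of Henselian uniqueness. Approximating an element of
$F_h$ by a trace is a known way to prove that $F_h/F$ is immediate. See
Kuhlmann \cite[\S4]{K}, who applies it to independent valuations and then
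follows Zariski and Samuel in an induction on the number of extensions
of $v$. Conditions on coarsenings also govern the gluing of gauges in
\cite{FW}, and eigenvalues are used to study gauges over ordered fields
in \cite{AU}. As far as we know, the proof of Th.~\ref{hensel.thm} and
the criterion of Prop.~\ref{descent.prop} are new.

\medbreak
We close this introduction with definitions and standard facts. All
vector spaces and algebras are finite-dimensional, and values lie in a
divisible totally ordered abelian group $\Gamma$. Let $(F,v)$ be a valued
field, with value group $\Gamma_F$ and residue field $\overline F$. A
\emph{value function} on an $F$-vector space $V$ is a map
$\alpha\colon V\to\Gamma\cup\{\infty\}$, infinite only at $0$, with
$\alpha(x+y)\geq\min(\alpha(x),\alpha(y))$ and
$\alpha(xc)=\alpha(x)+v(c)$ for $c\in F$. It is a \emph{norm} if $V$ has a
\emph{splitting base}, i.e., a base $(e_i)$ with
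$\alpha(\sum e_ic_i)=\min_i\alpha(e_ic_i)$ for all $c_i\in F$. Put
\[
\gr(V)\,=\,\gr_\alpha(V)\,=\,\textstyle\bigoplus_{\gamma\in\Gamma}
\{x\mid\alpha(x)\geq\gamma\}\big/\{x\mid\alpha(x)>\gamma\},
\]
and write $\tilde x$ for the image of $x\neq0$ in degree $\alpha(x)$. This
is a free module over the graded field $\gr(F)$.

A value function $\varphi$ on an $F$-algebra $A$ is
\emph{surmultiplicative} if $\varphi(1)=0$ and
$\varphi(xy)\geq\varphi(x)+\varphi(y)$; then $\gr(A)$ is a graded
$\gr(F)$-algebra. A \emph{gauge} is a surmultiplicative norm for which
$\gr(A)$ has no nonzero nilpotent homogeneous two-sided ideal. It is
\emph{tame} if the center of $\gr(A)$ is $\gr(Z(A))$ and is separable over
$\gr(F)$. If $\varphi$ is \emph{invariant} under an $F$-linear involution
$\sigma$, i.e., $\varphi\circ\sigma=\varphi$, then $\sigma$ induces an
involution $\tilde\sigma$ of $\gr(A)$. We use two facts from the linear
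algebra of norms; see \cite[\S2]{RTW} and \cite[\S1]{TW1}.
\begin{enumerate}
\item[(N1)] Nonzero vectors $x_1,\dots,x_r$ form a splitting base of their
span if and only if $\tilde x_1,\dots,\tilde x_r$ are linearly independent
over $\gr(F)$. A value function on $V$ is a norm if and only if
$\DIM{\gr(V)}{\gr(F)}=\DIM VF$. A norm restricts to a norm on every
subspace.
\item[(N2)] For a valued field extension $L/F$, a norm $\alpha$ on $V$ has
a unique extension to a norm $\alpha_L$ on $V_L=V\otimes_FL$ for which
every splitting base of $\alpha$ is a splitting base. Moreover,
$\gr(V_L)=\gr(V)\otimes_{\gr(F)}\gr(L)$.
\end{enumerate}
Surmultiplicativity and invariance can be checked on a splitting base, so
they pass from $\alpha$ to $\alpha_L$. We keep the name $\sigma$ for
$\sigma\otimes\id_L$.

Extend $v$ to a separable closure $F_s$, and let $G=\Gal(F_s/F)$. The
Henselization $F_h$ and its maximal tamely ramified extension $\Ftr$ are
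the fixed fields of the groups
\begin{equation}\label{groups.eq}
\{g\in G\mid v\circ g=v\}\quad\text{and}\quad
\{g\in G\mid v(g(c)-c)>v(c)\text{ for all }c\in F_s^\times\},
\end{equation}
respectively; see \cite[\S\S5.2, 5.3]{EP}. Since $F_h/F$ is immediate, we
have $\gr(F_h)=\gr(F)$. An algebra $A$ is \emph{split by $\Ftr$} if
$A\otimes_F\Ftr$ is a product of matrix algebras over $\Ftr$.

\section{Special gauges}\label{special.sec}

Let $A$ be an $F$-algebra with an $F$-linear involution $\sigma$. A value
function $\varphi$ on $A$ is \emph{$\sigma$-special} if it is
surmultiplicative and $\varphi(\sigma(x)x)=2\varphi(x)$ for all $x\in A$.
This clearly forces $\sigma$ to be anisotropic.

\begin{lemma}\label{basic.lem}
A $\sigma$-special value function $\varphi$ is invariant under $\sigma$.
If it is a norm, then $\varphi_{F_h}$ is also $\sigma$-special.
\end{lemma}

\begin{proof}
From $2\varphi(x)=\varphi(\sigma(x)x)\geq\varphi(\sigma(x))+\varphi(x)$ we
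get $\varphi\geq\varphi\circ\sigma$, and equality follows because
$\sigma^2=\id$. An invariant surmultiplicative value function is
$\sigma$-special exactly when $\tilde\sigma(\tilde x)\tilde x\neq0$ for
all $x\neq0$. By (N2), passing to $F_h$ changes neither $\gr(A)$ nor
$\tilde\sigma$.
\end{proof}

For $x\in A$, let $\rho(x)$ be the least value of a root of the minimal
polynomial of $x$ over $F$, for an extension of $v$ to an algebraic
closure. All such extensions are conjugate, so the choice is immaterial.

\begin{lemma}\label{roots.lem}
Suppose $v$ is Henselian. Let $\psi$ be a surmultiplicative value function
on $A$, and let $x\neq0$. Then $\psi(x)\leq\rho(x)$, and if
$\psi(x)<\rho(x)$, then $\tilde x$ is nilpotent.
\end{lemma}

\begin{proof}
Let $f=X^d+a_1X^{d-1}+\dots+a_d$ be the minimal polynomial of $x$, and put
$\rho=\rho(x)$. Then $v(a_i)\geq i\rho$. If $\psi(x)<\rho$, the equation
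$f(x)=0$ gives $\psi(x^d)>d\psi(x)$, so $\tilde x^{\,d}=0$.

Suppose $\psi(x)>\rho$. Let $q=X^k+b_1X^{k-1}+\dots+b_k$ be an irreducible
factor of $f$ with a root of value $\rho$. As $v$ is Henselian, all the
roots of $q$ have this value, so $v(b_i)\geq i\rho$ and $v(b_k)=k\rho$.
The element $u=(f/q)(x)$ is nonzero and $q(x)u=0$. This is impossible,
since $b_ku$ has strictly smaller value than every other term of $q(x)u$.
\end{proof}

\begin{proposition}\label{unique.prop}
Suppose $v$ is Henselian and $\varphi$ is a $\sigma$-special value
function on $A$. Then
\begin{equation}\label{formula.eq}
\varphi(x)\,=\,\tfrac12\,\rho(\sigma(x)x)\qquad\text{for all $x\in A$},
\end{equation}
and every gauge on $A$ invariant under $\sigma$ is equal to $\varphi$.
\end{proposition}

\begin{proof}
Let $x\neq0$ and $s=\sigma(x)x$. The powers of $s$ are symmetric, so
$\varphi(s^{2^k})=2^k\varphi(s)$ for all $k$, and $\tilde s$ is not
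nilpotent. By Lemma~\ref{roots.lem}, $2\varphi(x)=\varphi(s)=\rho(s)$.

If $\psi$ is an invariant gauge, the same lemma gives
$2\psi(x)\leq\psi(s)\leq\rho(s)=2\varphi(x)$. The identity of $A$ thus
induces a graded algebra homomorphism $\gr_\psi(A)\to\gr_\varphi(A)$. The
nonzero homogeneous elements of its kernel $I$ are the $\tilde x$ with
$\psi(x)<\varphi(x)$. They are nilpotent, because
$\varphi(x)\leq\rho(x)$. It remains to see that $I=0$. Otherwise, take a
minimal nonzero homogeneous left ideal $J\subseteq I$. Then $J^2\neq0$,
or else $J\gr_\psi(A)$ would be a nilpotent homogeneous ideal. Hence
$J\xi=J$ for some nonzero homogeneous $\xi\in J$, and so $\eta\xi=\xi$ for
some homogeneous $\eta\in J$. This $\eta$ is not nilpotent, a
contradiction.
\end{proof}

\section{Henselian valuations}\label{hensel.sec}

In this section $v$ is Henselian, $A$ is a simple $F$-algebra with center
$K$, and $\sigma$ is an \emph{anisotropic} involution of $A$ whose fixed
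field in $K$ is $F$. We suppose that $A$ is split by $\Ftr$, and that
$\sigma$ is not orthogonal if $\charac(\overline F)=2$.

Write $A=M_m(D)$ with $D$ a division algebra. By Schilling's theorem $v$
extends uniquely to $D$. The splitting hypothesis says that $K/F$ is
tamely ramified and that $D$ is split by the maximal tamely ramified
extension of $K$. By \cite[Prop.~4.3]{HW}, the latter condition is
equivalent to
\begin{equation}\label{tameD.eq}
\DIM{\gr(D)}{\gr(K)}\,=\,\DIM DK\qquad\text{and}\qquad
Z(\gr(D))\,=\,\gr(K).
\end{equation}
If $K\neq F$, the former means that $K/F$ has trivial ramification group:
\begin{equation}\label{tameK.eq}
v(\sigma(c)-c)\,=\,v(c)\qquad\text{for some $c\in K^\times$}.
\end{equation}
Then $\tilde\sigma(\tilde c)\neq\tilde c$, so $\gr(K)$ is a quadratic
Galois extension of $\gr(F)$. In all cases, therefore, $\gr(K)$ is
separable over $\gr(F)$, and $v$ is a norm on the $F$-vector space $D$.

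By \cite[(3.1), (4.2)]{KMRT}, $\sigma$ is adjoint to a hermitian or
skew-hermitian form on $D^m$ with respect to some $F$-linear involution
$\theta$ of $D$. This form has no isotropic line, since an endomorphism
$x$ with such a line as image would satisfy $\sigma(x)x=0$. It therefore
has an orthogonal base, and we may assume that
$\sigma(x)_{ij}=a_i^{-1}\theta(x_{ji})a_j$ for some
$a_1,\dots,a_m\in D^\times$. Put $\gamma_i=\frac12v(a_i)$ and
\begin{equation}\label{gauge.eq}
\varphi(x)\,=\,\min_{i,j}\bigl(v(x_{ij})+\gamma_i-\gamma_j\bigr)
\qquad\text{for $x=(x_{ij})\in A$}.
\end{equation}

\begin{proposition}\label{gauge.prop}
The map $\varphi$ is a tame gauge invariant under $\sigma$, with values in
the divisible hull of $\Gamma_F$. Moreover, $\varphi_L$ is a gauge for
every valued field extension $L/F$.
\end{proposition}

\begin{proof}
From \eqref{gauge.eq} we read off that $\varphi$ is a surmultiplicative
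norm with values as stated, and that $\gr(A)=M_m(\gr(D))$ with a shifted
grading. The center of $\gr(A)$ is $\gr(K)$ by \eqref{tameD.eq}.
Uniqueness of the valuation on $D$ gives $v\circ\theta=v$, whence
\[
v(\sigma(x)_{ij})+\gamma_i-\gamma_j\,=\,v(x_{ji})+\gamma_j-\gamma_i
\]
and $\varphi$ is invariant.

Let $Q$ be the field of fractions of $\gr(F)$, and put
$B=\gr(A)\otimes_{\gr(F)}Q$. The ring $\gr(D)\otimes_{\gr(F)}Q$ is a domain
of finite dimension over $Q$, hence a division ring. So $B$ is simple,
with center separable over $Q$. If $Q_L$ is the field of fractions of
$\gr(L)$, it follows that $B\otimes_QQ_L$ is semisimple. This algebra
contains $\gr(A_L)$ and is spanned by it over $Q_L$, so $\gr(A_L)$ has no
nonzero nilpotent ideal. Thus $\varphi_L$ is a gauge, in particular for
$L=F$.
\end{proof}

Let $S=\{y+\sigma(y)\mid y\in A\}$. The next lemma is the only place where
the restriction on orthogonal involutions is used.

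\begin{lemma}\label{symd.lem}
We have $1\in S$, and every $s\in S$ can be written $s=y+\sigma(y)$ with
$\varphi(y)\geq\varphi(s)$.
\end{lemma}

\begin{proof}
If some $t\in K$ satisfies $t+\sigma(t)=1$ and $v(t)=0$, take $y=ts$. When
$\charac(\overline F)\neq2$ we may use $t=\frac12$. When
$\charac(\overline F)=2$ and $K\neq F$ we may use $t=c/(c+\sigma(c))$, with
$c$ as in \eqref{tameK.eq}.

In the remaining case $\sigma$ is symplectic. Let $n=\deg A$ and
$r=\frac12n(n-1)$. By \cite[(2.6)]{KMRT}, for any involution $\tau$ of the
first kind on a central simple algebra of degree $n$, the linear map
$\id+\tau$ has rank at least $r$; and for symplectic $\tau$ the rank is $r$
and the image contains~$1$. So $1\in S$ and $\DIM SF=r$. Applying the lower
bound to $\tilde\sigma$ on the central simple $Q$-algebra $B$ of the
preceding proof, we find $y_1,\dots,y_r\in A$ such that the elements
$\tilde y_i+\tilde\sigma(\tilde y_i)$ are linearly independent over
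$\gr(F)$. The elements $s_i=y_i+\sigma(y_i)$ then satisfy
$\varphi(s_i)=\varphi(y_i)$, and by (N1) they form a splitting base of
$S$. For $s=\sum s_ic_i$, take $y=\sum y_ic_i$.
\end{proof}

\begin{theorem}\label{hensel.thm}
The gauge $\varphi$ is $\sigma$-special. It is the only $\sigma$-special
value function on $A$, and the only gauge invariant under $\sigma$.
\end{theorem}

\begin{proof}
The second sentence follows from the first by Prop.~\ref{unique.prop}.
Suppose that $\varphi(\sigma(x)x)>2\varphi(x)$ for some $x\neq0$. Choose
$(i,j)$ where the minimum in \eqref{gauge.eq} is attained, and let $u$ be
the matrix with $x_{ij}^{-1}$ in position $(j,i)$ and zeros elsewhere. Then
$uxu=u$ and $\varphi(u)=-\varphi(x)$. So $e=xu$ is a nonzero idempotent
with
\[
\varphi(e)\,=\,0\qquad\text{and}\qquad
\varphi(\sigma(e)e)\,=\,\varphi\bigl(\sigma(u)\sigma(x)xu\bigr)\,>\,0.
\]
By Lemma~\ref{symd.lem} there is $t\in A$ with $t+\sigma(t)=1$ and
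$\varphi(t)\geq0$. Put $z_0=(t+\sigma(te))(1-e)$. Then $z_0e=0$, and
expanding the product gives
\[
z_0+\sigma(z_0)\,=\,1-\sigma(e)e.
\]
In particular $\sigma(e)e\in S$, so the lemma also gives
$\sigma(e)e=y+\sigma(y)$ with $\varphi(y)>0$. The element $z=z_0+y$
satisfies
\begin{equation}\label{z.eq}
\sigma(z)\,=\,1-z,\qquad\varphi(z)\,\geq\,0,\qquad\varphi(ze)\,>\,0.
\end{equation}

Let $f$ be the minimal polynomial of $z$ over $F$. Applying $\sigma$ to
$f(z)=0$ shows that $f(1-X)=\pm f(X)$. Let $f=qp$ with $q$ irreducible. If
$q(X)$ did not divide $q(1-X)$, it would divide $p(1-X)$, and then
\[
\sigma(p(z))\,p(z)\,=\,p(1-z)\,p(z)\,=\,0\qquad\text{with $p(z)\neq0$},
\]
contrary to anisotropy. Hence every root $\lambda$ of $f$ is conjugate over
$F$ to $1-\lambda$. As $v$ is Henselian, $v(\lambda)=v(1-\lambda)$, which
rules out $v(\lambda)>0$. But $v(\lambda)\geq\varphi(z)\geq0$ by
Lemma~\ref{roots.lem}, so all the roots of $f$ have value $0$. Therefore
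$z$ is invertible, and $z^{-1}$ is a polynomial in $z$ with coefficients in
the valuation ring of $F$. Thus $\varphi(z^{-1})\geq0$, and \eqref{z.eq}
yields $\varphi(e)\geq\varphi(z^{-1})+\varphi(ze)>0$, a contradiction.
\end{proof}

\section{Descent of norms}\label{descent.sec}

Now let $v$ be arbitrary. For a convex subgroup $\Delta\subseteq\Gamma$, a
subscript $\Delta$ on a valuation or value function denotes its composite
with the order-preserving map $\Gamma\to\Gamma/\Delta$. Put
\[
G_\Delta\,=\,\{g\in G\mid v_\Delta\circ g=v_\Delta\},
\]
and let $H_\Delta\subseteq F_s$ be the fixed field of $G_\Delta$. It is a
Henselization of $(F,v_\Delta)$, and $H_\Delta\subseteq H_0=F_h$. A
splitting base of a norm $\alpha$ is also one for $\alpha_\Delta$, so
$\alpha\mapsto\alpha_\Delta$ commutes with scalar extension.

We need two facts about a valuation $w$ on $F$. Its extensions to a Galois
extension are conjugate \cite[Th.~3.2.15]{EP}. If $w_1,\dots,w_k$ are its
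distinct extensions to a finite extension $L$, then by weak approximation
\cite[Th.~3.2.7, Lemma~3.2.8]{EP} there is $\mu\in L$ with $w_1(\mu-1)>0$
and $w_i(\mu)>0$ for $i>1$.

\begin{proposition}\label{descent.prop}
Let $V$ be an $F$-vector space and $\alpha$ a norm on $V_{F_h}$. Suppose
that for every convex subgroup $\Delta$, the norm $\alpha_\Delta$ has a
splitting base contained in $V_{H_\Delta}$. Then
$\gr(V)=\gr(V_{F_h})$, and $\alpha\rvert_V$ is a norm.
\end{proposition}

\begin{proof}
Extend $\alpha$ to $V_{F_s}$ by (N2). By hypothesis $\alpha_\Delta$ has a
splitting base fixed by $G_\Delta$, so
\begin{equation}\label{invariance.eq}
\alpha(g(x))\,\equiv\,\alpha(x)\bmod\Delta
\qquad\text{for $g\in G_\Delta$ and $0\neq x\in V_{F_s}$}.
\end{equation}
Take a nonzero $x\in V_{F_h}$. We look for $y\in V$ with
$\alpha(y-x)>\alpha(x)$. Choose a finite extension $L\subseteq F_h$ of $F$
with $x\in V_L$, and let $T$ be the set of $F$-embeddings $L\to F_s$. We
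claim that for each $\tau\in T$ other than the inclusion $\id$, there is
$\mu_\tau\in L$ with
\begin{equation}\label{mu.eq}
\begin{gathered}
v(\mu_\tau-1)>0,\qquad
v(\kappa(\mu_\tau))\geq0\ \text{ for all $\kappa\in T$},\\
v(\tau(\mu_\tau))>\alpha(x)-\alpha(\tau(x)).
\end{gathered}
\end{equation}

To prove this, put $\delta=\max\bigl(0,\alpha(x)-\alpha(\tau(x))\bigr)$,
consider the convex subgroup
\[
\Delta\,=\,\{\gamma\in\Gamma\mid k\lvert\gamma\rvert\leq\delta
\text{ for all integers $k\geq1$}\},
\]
and let $w=v_\Delta$. Then $w\circ\tau\neq w$ on $L$. For otherwise, the
conjugacy of the extensions of $w\rvert_L$ to $F_s$ would allow us to
extend $\tau$ to some $g\in G_\Delta$. If $\delta=0$, then $\Delta=0$ and
$g$ fixes $F_h$, contrary to $\tau\neq\id$. If $\delta>0$, then
\eqref{invariance.eq} gives $\delta\in\Delta$, which is false.

Choose $\mu\in L$ with $w(\mu-1)>0$ and with positive value for every other
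extension of $w\rvert_F$ to $L$. For each $\kappa\in T$, one of
$w(\kappa(\mu)-1)$ and $w(\kappa(\mu))$ is positive, so
$v(\kappa(\mu))\geq0$. Also $v(\mu-1)>0$. Finally $w(\tau(\mu))>0$, which
means that $v(\tau(\mu))$ is positive and not in $\Delta$. So
$k\,v(\tau(\mu))>\delta$ for some $k\geq1$, and $\mu_\tau=\mu^k$ satisfies
\eqref{mu.eq}.

Now let $\lambda=\prod_{\tau\neq\id}\mu_\tau$. The trace
$y=\sum_{\tau\in T}\tau(x\lambda)$ lies in $V$, and
\[
y-x\,=\,x(\lambda-1)+\textstyle\sum_{\tau\neq\id}\tau(x)\tau(\lambda).
\]
By \eqref{mu.eq}, every term on the right has value greater than
$\alpha(x)$. Thus $\tilde x=\tilde y$, which proves
$\gr(V)=\gr(V_{F_h})$. Since $\gr(F)=\gr(F_h)$, the dimension of $\gr(V)$
over $\gr(F)$ is $\DIM VF$, and $\alpha\rvert_V$ is a norm by (N1).
\end{proof}

\section{Non-Henselian valuations}\label{nonhensel.sec}

Let $v$ be any valuation on $F$. Let $A$ be a simple $F$-algebra with
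center $K$, and let $\sigma$ be an involution of $A$ whose fixed field in
$K$ is $F$.

\begin{theorem}[Tignol--Wadsworth]\label{main.thm}
Assume that $A$ is split by $\Ftr$, and that $\sigma$ is not orthogonal if
$\charac(\overline F)=2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\sigma$ is anisotropic on $A_{F_h}$;
\item[(b)] $A$ has a $\sigma$-special gauge $\varphi$.
\end{enumerate}
In that case $\varphi$ is the only gauge on $A$ invariant under $\sigma$.
It is tame, its values lie in the divisible hull of $\Gamma_F$, and it is
given by \eqref{formula.eq}.
\end{theorem}

\begin{proof}
Assume (b). By Lemma~\ref{basic.lem}, $\varphi$ is invariant and
$\varphi_{F_h}$ is $\sigma$-special, so (a) holds. If $\psi$ is an
invariant gauge on $A$, then $\psi_{F_h}$ is an invariant gauge, as it has
the same graded algebra. Prop.~\ref{unique.prop} gives
$\psi_{F_h}=\varphi_{F_h}$, hence $\psi=\varphi$. It also gives
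\eqref{formula.eq}, since minimal polynomials are unchanged by scalar
extension. In particular the values of $\varphi$ lie in the divisible hull
of $\Gamma_F$.

It remains to construct a tame $\sigma$-special gauge when (a) holds. Let
$\Delta\subseteq\Gamma$ be a convex subgroup. We check that
Section~\ref{hensel.sec} applies to $A_{H_\Delta}$ and the Henselian field
$(H_\Delta,v_\Delta)$. The involution is anisotropic on
$A_{H_\Delta}\subseteq A_{F_h}$. Hence $K\otimes_FH_\Delta$ is a field, for
otherwise $\sigma$ would exchange its two primitive idempotents; so
$A_{H_\Delta}$ is simple. The second group in \eqref{groups.eq} can only
shrink when $v$ is replaced by $v_\Delta$, so the maximal tamely ramified
extension of $(H_\Delta,v_\Delta)$ contains $\Ftr$ and splits $A$. Lastly,
scalar extension preserves the type of $\sigma$, and if $v_\Delta$ has
residue characteristic $2$, then so has $v$.

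Prop.~\ref{gauge.prop} and Th.~\ref{hensel.thm} therefore provide a tame
$\sigma$-special gauge $\varphi^\Delta$ on $A_{H_\Delta}$ with respect to
$v_\Delta$. Let $\alpha=\varphi^0$ be the one on $A_{F_h}$. The field
$(F_h,v_\Delta)$ is Henselian, being algebraic over $(H_\Delta,v_\Delta)$.
Over this field, $\alpha_\Delta$ is a $\sigma$-special value function, and
the scalar extension of $\varphi^\Delta$ is an invariant gauge by
Prop.~\ref{gauge.prop}. The two coincide by Prop.~\ref{unique.prop}, so
$\alpha_\Delta$ has a splitting base in $A_{H_\Delta}$.

By Prop.~\ref{descent.prop}, $\varphi=\alpha\rvert_A$ is a norm with
$\gr(A)=\gr(A_{F_h})$. Hence $\varphi$ is a $\sigma$-special gauge. The
inclusion $\gr(K)\subseteq\gr(K_{F_h})$ is an equality, because both sides
have dimension $\DIM KF$ by (N1). Since $\alpha$ is tame, so is $\varphi$.
\end{proof}

\begin{remark}
If $\charac(\overline F)$ is $0$ or greater than $N=\DIM AF$, one can do
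without Section~\ref{descent.sec} and the coarsenings. Let $\varphi$ be the
restriction to $A$ of the special gauge on $A_{F_h}$, and let
$\operatorname{tr}(a)\in F$ be the trace of left multiplication by
$a\in A$. Then $v(\operatorname{tr}(a))\geq\rho(a)\geq\varphi(a)$. Lift a
homogeneous base of $\gr(A)$ to $e_1,\dots,e_r\in A$. If $r<N$, some
$x\neq0$ satisfies $\operatorname{tr}(e_ix)=0$ for all $i$. Put
$s=\sigma(x)x$. As $v(N!)=0$, Newton's identities give $k\geq1$ with
$v(\operatorname{tr}(s^k))=k\rho(s)=2k\varphi(x)$. Write
$s^{k-1}\sigma(x)=\sum e_ic_i+y$ with $c_i\in F$ and
$\varphi(y)>(2k-1)\varphi(x)$. Then
$\operatorname{tr}(s^k)=\operatorname{tr}(yx)$ has value greater than
$2k\varphi(x)$, a contradiction. So $r=N$, which means that $\varphi$ is a
norm and $\gr(A)=\gr(A_{F_h})$.
\end{remark}

\end{document}
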